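# Limits of spontaneous stochasticity in the 3d Weierstrass-ABC flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a rough velocity field, particle trajectories may remain random after the noise has been sent to zero. Barlet, Cheminet, Dubrulle and Mailybaev observed this spontaneous stochasticity numerically in the Weierstrass-ABC flow with Hölder exponent $h=1/3$. They expected it for every $h<1$ and every initial position.

We disprove this expectation. For every $h>1/2$ and almost all amplitudes $(A,B,C)$, almost every initial position has a unique trajectory for all time. For $h>(\sqrt5-1)/2$ this holds for all nonzero amplitudes. The zero-noise limit is then deterministic, and passive scalars have no dissipation anomaly. For every $h\in(0,1)$, including $1/3$, we also prove that the limit is deterministic until the particle reaches an explicit closed set of resonances, which has zero volume.

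## 1. Introduction

In a smooth flow, however chaotic, a vanishing perturbation has a vanishing effect at any fixed time. Turbulent dispersion suggests that this fails in rough flows. The failure was identified in the Kraichnan model [1] and is now called spontaneous stochasticity. It has since been proved for deterministic Hölder fields designed for the purpose [2, 3], including steady ones [4].

Barlet, Cheminet, Dubrulle and Mailybaev [5] proposed a much simpler candidate, the WABC flow, which is a Weierstrass sum of rescaled ABC flows. Their simulations at $h=1/3$ indicate a nontrivial limit law common to two regularisations. They expect stochasticity for all $h<1$ and all initial positions, while noting that it takes longer to appear as $h$ grows.

Roughness competes with sweeping: large scales carry particles across small ones and average out their effect [6, 7]. The closest rigorous result is due to Colombo, Hess-Childs and Rowan [8]. For random steady fields made of independent layers with finite range of dependence, they prove uniqueness away from stagnation points above the exponent $1/2$. They give counterexamples below $1/2$ in dimension at least four. Well-posedness below Lipschitz regularity is also known for random fields with first integrals [9] and for Newtonian dynamics with $H^{3/4}$ forces [10]. None of these results covers the WABC flow, whose layers are deterministic, periodic copies of one another.

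We prove three results for the unmodified flow of [5].

| Exponent | Amplitudes | Initial positions | Deterministic limit |
|---|---|---|---|
| $0<h<1$ | all nonzero | an open set of full measure | until the first resonance |
| $(\sqrt5-1)/2<h<1$ | all nonzero | almost all | for all time |
| $1/2<h<1$ | almost all | almost all | for all time |

The third result reaches the threshold of [8] with three real parameters in place of infinitely many independent layers. The last two use a recent theorem on Weierstrass graphs [11]. For $h\ge0.85$ we also prove the second without it.

Sections 2 and 3 present the model and its regularisations. Section 4 gives a uniqueness criterion. The results are proved in Section 5 and discussed in Section 6. Estimates on level sets are left to the appendices.

## 2. The WABC model

### 2.1 Definitions

Fix $0<h<1$, write $k_j=2^j$, and set
$$K(s)=\sum_{j\ge1}k_j^{-h}\cos k_js,\qquad S(s)=\sum_{j\ge1}k_j^{-h}\sin k_js .$$
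For amplitudes $\mathbf a=(A,B,C)$, the WABC flow on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ is
$$u=u_{\mathbf a}=\big(AS(x_3)+CK(x_2),\ BS(x_1)+AK(x_3),\ CS(x_2)+BK(x_1)\big).$$
Our statements assume $ABC\ne0$. Throughout, $\nu$ ranges over $\{\pm e_1,\pm e_2,\pm e_3\}$, so that
$$u(x)=\sum_{j\ge1}k_j^{-h}\sum_\nu c_\nu(\mathbf a)\,e^{ik_j\nu\cdot x},\tag{1}$$
with $c_\nu$ linear in $\mathbf a$. The truncation $u^N$ keeps the terms $j\le N$. We allow real $N$ and write $k_N=2^N$. These fields are divergence-free and bounded in $C^h$ uniformly in $N$.

A *trajectory* is a solution of $\dot X=u(X)$. The flow of $u^N$ is denoted by $X^N(t;x,\mathbf a)$. Measures on tori are normalised, and $\lesssim$ denotes an inequality up to a constant independent of the scales involved.

### 2.2 General properties

**Resonances.** Let $n=\lfloor1/h\rfloor$, and let $\Sigma$ be the set of nonzero sums of at most $n$ wave vectors $k_j\nu$. The *resonant set* is
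$$\mathcal R=\{x:\ \xi\cdot u(x)=0\text{ for some }\xi\in\Sigma\}.$$
For $h>1/2$ it is $\{u_1u_2u_3=0\}$. For $h=1/3$ it involves up to three waves.

**Lemma 1.** *The set $\Gamma=\{\xi/|\xi|:\xi\in\Sigma\}$ is compact. The set $\mathcal R$ is closed and has measure zero.*

*Proof.* Write $\xi\in\Sigma$ with as few terms as possible. Terms on the same axis then have distinct lengths, since otherwise two would cancel or merge. Hence $|\xi|$ is at least $2^{1-n}$ times the largest length. Dividing by that length gives a vector of norm at least $2^{1-n}$ which is a sum of $n$ elements of the compact set $\{2^{-l}\nu:l\ge0\}\cup\{0\}$. Such vectors form a compact set, and each is a positive multiple of an element of $\Sigma$. So $\Gamma$ is compact and $\mathcal R$ is closed.

For $\xi\ne0$ we have $\xi\cdot u=F_1(x_1)+F_2(x_2)+F_3(x_3)$, where at least one $F_m$ is a nonconstant lacunary series. Such a series cannot be constant on a set of positive measure [12, Ch. V]. Since $\Sigma$ is countable, Fubini's theorem gives $|\mathcal R|=0$. ∎

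**Level sets.** Appendix A deduces the following estimate from [11].

**Lemma 2.** *For $F\in\{K,S\}$ and every $\alpha\in(0,1)$,*
$$\sup_y|\{s:|F(s)-y|\le\delta\}|\lesssim\delta^\alpha .$$
*Consequently, $\int_{\mathbb T^3}|u_m|^{-\alpha}<\infty$ for $m=1,2,3$ and every $\alpha\in(0,1)$.*

## 3. Spontaneous stochasticity and uniqueness

### 3.1 Stochastic regularisations

The Langevin and Cauchy regularisations of [5] are both cases of
$$dZ^N=u^N(Z^N)\,dt+\sqrt{2\kappa_N}\,dW,\qquad Z^N(0)=x_0+\eta_N\mathbf w .\tag{2}$$
Here $W$ is a Brownian motion, $\mathbf w$ is uniform in the unit ball, and $\kappa_N,\eta_N\ge0$ tend to zero. Spontaneous stochasticity means that the law of $Z^N$ has a limit which is not a Dirac mass.

For each realisation, the curves $Z^N-\sqrt{2\kappa_N}W$ are uniformly Lipschitz, and their limit points are trajectories from $x_0$. If there is only one such trajectory on $[0,T]$, then $Z^N$ converges to it uniformly, almost surely. Uniqueness therefore excludes spontaneous stochasticity for every choice of $\kappa_N$ and $\eta_N$, even along subsequences.

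### 3.2 Generalised flows

Let $\mathbb P$ be a weak limit point of the laws of $X^N(\cdot\,;x,\mathbf a)$ on $[0,T]$, with $x$ uniform. This is a generalised flow in the sense of Brenier [13]. It is carried by trajectories, and $X(t)$ is uniform under $\mathbb P$ for every $t$.

By the Arzelà–Ascoli theorem, the pairs $(x,\mathbf a)$ with more than one trajectory on $[0,T]$ form an $F_\sigma$ set. For fixed $\mathbf a$, the volume of its section is the $\mathbb P$-probability that $X$ is not the only trajectory from $X(0)$. To prove almost-everywhere uniqueness, we show that this probability vanishes for every $T$.

## 4. Analytical method

We measure the field through its integrals along one trajectory. This idea is due to Catellier and Gubinelli [14] and Galeati and Gubinelli [15], and it also underlies [8]. Lemma 4 is a $p$-variation form of their criterion.

Fix $1<p<2$. On an interval $J$, let
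$$\|f\|_{p,J}=\sup\Big(\sum_l|f(t_{l+1})-f(t_l)|^p\Big)^{1/p},$$
where the supremum is over partitions of $J$. For Lipschitz $f,g$, with $f$ vanishing at the left endpoint, Young's inequality [16] gives
$$\Big\|\int f\,dg\Big\|_{p,J}\lesssim\|f\|_{p,J}\|g\|_{p,J},$$
with a constant depending only on $p$. For a Lipschitz curve $X$, define
$$I_{j,\nu}[X](t)=\int_0^te^{ik_j\nu\cdot X(s)}ds,\qquad V_j(X;J)=\max_\nu\|I_{j,\nu}[X]\|_{p,J},$$
$$\mathcal N_N(X;J)=\sum_{j\le N}k_j^{1-h}V_j(X;J).$$
For real $X$ we have $V_j(X;J)\le|J|$.

**Lemma 3.** *Let $X$ be real, and let $\theta:J\to\mathbb C^3$ be Lipschitz and vanish at the left endpoint. If $k_N|\operatorname{Im}\theta|\le1$, then*
$$\|I_{j,\nu}[X+\theta]-I_{j,\nu}[X]\|_{p,J}\lesssim k_j\|\theta\|_{p,J}V_j(X;J)\qquad(j\le N),\tag{3}$$
$$\Big\|\int[u^N_{\mathbf a}(X+\theta)-u^N_{\mathbf a}(X)]\,ds\Big\|_{p,J}\lesssim|\mathbf a|\,\mathcal N_N(X;J)\|\theta\|_{p,J}.\tag{4}$$
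*Here $\mathbf a$ may be complex, and $N=\infty$ is allowed when $\theta$ is real.*

*Proof.* The difference in (3) is $\int(e^{ik_j\nu\cdot\theta}-1)\,dI_{j,\nu}[X]$. The integrand vanishes at the left endpoint and has $p$-variation at most $ek_j\|\theta\|_{p,J}$. Young's inequality gives (3), and summation using (1) gives (4). ∎

**Lemma 4.** *A trajectory with $\mathcal N_\infty(X;[0,T])<\infty$ is the only one from $X(0)$ on $[0,T]$.*

*Proof.* We have $V_j(X;J)\le\min\{|J|,V_j(X;[0,T])\}$. By dominated convergence, $\mathcal N_\infty(X;J)\to0$ uniformly as $|J|\to0$. Suppose a trajectory $X+\theta$ agrees with $X$ at the left endpoint of a sufficiently short $J$. Then (4) gives $\|\theta\|_{p,J}\le\frac12\|\theta\|_{p,J}$, so $\theta=0$ on $J$. Finitely many such intervals cover $[0,T]$. ∎

## 5. Results

### 5.1 Determinism before the first resonance

**Theorem 1.** *Let $0<h<1$. Near every point outside $\mathcal R$, a $C^1$ change of coordinates makes $u$ Lipschitz.*

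*Consequently, if a trajectory $X$ avoids $\mathcal R$ on $[0,T]$, there is $M<\infty$ such that every trajectory $Y$ starting sufficiently near $X(0)$ satisfies*
$$|Y(t)-X(t)|\le M|Y(0)-X(0)|,\qquad0\le t\le T.$$
*For $x_0\notin\mathcal R$, the limit of (2) is deterministic until it first reaches $\mathcal R$. This takes a time at least $\operatorname{dist}(x_0,\mathcal R)/\|u\|_\infty>0$.*

The change of coordinates is a normal form in the spirit of Zvonkin's transformation [17], with sweeping in the role of diffusion. We construct it in an algebra adapted to the lacunary spectrum.

*Proof.* Fix $x_0\notin\mathcal R$, put $v=u(x_0)$, and choose $h'\in(1/(n+1),h)$.

*Step 1: the algebra.* For $\xi\in\mathbb Z^3$ set
$$\omega(\xi)=\min\Big\{(1+|\zeta|)\prod_{i=1}^lk_{j_i}^{h'}:\ \xi=\zeta+\sum_{i=1}^lk_{j_i}\nu_i,\ \ \zeta\in\mathbb Z^3,\ l\ge0,\ j_i\ge1\Big\}.$$
Then $1\le\omega(\xi+\xi')\le\omega(\xi)\omega(\xi')$. Hence $\|f\|_\omega=\sum_\xi\omega(\xi)|\hat f(\xi)|$ is a Banach algebra norm which dominates the supremum norm. Also $\omega(\xi)\le1+|\xi|$ and $\omega(k_j\nu)\le k_j^{h'}$.

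We claim that, for some $c>0$, every $\xi$ satisfies
$$|v\cdot\xi|\ge c|\xi|\quad\text{or}\quad\omega(\xi)\ge c|\xi|.\tag{5}$$
Otherwise both quantities are $o(|\xi|)$ along a sequence, and $|\xi|\to\infty$ because $\omega\ge1$. An optimal decomposition then has $|\zeta|=o(|\xi|)$ and $l=O(\log|\xi|)$.

Choose $s<1$ with $(n+1)h's>1$. The terms with $k_{j_i}\le|\xi|^s$ sum to $o(|\xi|)$. There are at most $n$ other terms, since otherwise $\omega(\xi)>|\xi|$. Thus $\xi$ is within $o(|\xi|)$ of $\Sigma$. By compactness, $\Gamma$ contains a vector orthogonal to $v$, contradicting $x_0\notin\mathcal R$.

*Step 2: localisation.* Let $\chi$ be smooth, equal to $1$ for $|y|\le1$, and supported in $|y|\le2$. For a large integer $N$, define
$$w(y)=\chi(y)\big[u^N(x_0+y/k_N)-u^N(x_0)\big]+\big[(u-u^N)(x_0+y/k_N)-(u-u^N)(x_0)\big],$$
with the first term extended periodically. Then $u(x_0+y/k_N)=v+w(y)$ for $|y|\le1$.

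The first term has $C^5$ norm $\lesssim\sum_{j\le N}k_j^{1-h}/k_N\lesssim k_N^{-h}$, and this controls its norm $\|\cdot\|_\omega$. The second has norm $\lesssim\sum_{j>N}k_j^{-h}(k_j/k_N)^{h'}\lesssim k_N^{-h}$. Hence $\|w\|_\omega\lesssim k_N^{-h}$.

*Step 3: the coordinates.* Let $P$ be the Fourier projection onto $\{\xi\ne0:|v\cdot\xi|\ge c|\xi|\}$, and let $H=(v\cdot\nabla)^{-1}P$. Then $\|\partial_mHf\|_\omega\le c^{-1}\|f\|_\omega$. For large $N$, a Neumann series gives a real vector field $f$ with
$$f=w-(w\cdot\nabla)Hf,\qquad\|f\|_\omega\lesssim k_N^{-h}.$$
The map $\Phi(y)=y-Hf(y)$ is a $C^1$ diffeomorphism, since its derivative is uniformly close to the identity. Moreover,
$$((v+w)\cdot\nabla)\Phi=v+w-Pf-(w\cdot\nabla)Hf=v+(1-P)f.$$
By (5), the Fourier coefficients of $(1-P)f$ are summable against $|\xi|$. The right side is therefore $C^1$, and so is its composition with $\Phi^{-1}$.

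This proves the first assertion. The others follow from Gronwall's inequality in finitely many charts and from Section 3.1. ∎

### 5.2 Crossing the resonances

For $h>1/2$, resonances occur when a velocity component vanishes. We next show that a trajectory can cross them without branching.

**Proposition 5.** *Let $0<\alpha<1$ and $h^2+\alpha h>1$. If a trajectory satisfies*
$$\int_0^T|u_m(X(t))|^{-\alpha}dt<\infty,\qquad m=1,2,3,$$
*then it is the only one from $X(0)$ on $[0,T]$.*

*Proof.* Take $p=1+\alpha$. Fix $\nu$ and $k=k_j$, and put $z=\nu\cdot X$ and $v=\dot z\in C^h$. Set
$$\tau=k^{-1/(1+h)},\qquad\delta=\tau^h,\qquad\text{so that }k\tau\delta=1.$$
Extend $v$ by constants, and let $\bar v$ be its mollification at scale $\tau$. Then $|v-\bar v|\lesssim\delta$ and $|\dot{\bar v}|\lesssim\delta/\tau$. In particular, $d=|v|+\delta$ is comparable to $|\bar v|+\delta$. The function $b=\bar v/(\bar v^2+\delta^2)$ satisfies
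$$|b|\lesssim\frac1d,\qquad|1-bv|\lesssim\frac\delta d,\qquad\frac{|\dot b|}k\lesssim\frac\delta{k\tau d^2}\le\frac\delta d.$$
For $G=be^{ikz}/(ik)$, these bounds give
$$|G|\lesssim\frac1{kd},\qquad|\dot G|\lesssim1,\qquad|e^{ikz}-\dot G|\lesssim\frac\delta d\le\delta^\alpha|v|^{-\alpha}.$$
Thus $I_{j,\nu}[X]-G$ has total variation $\lesssim\delta^\alpha$.

The inverse of $\zeta\mapsto|\zeta|^{p-1}\zeta$ is $1/p$-Hölder on $\mathbb C$, so $|G(t)-G(s)|^p\lesssim\int_s^t|G|^{p-1}|\dot G|$. Summing over a partition gives
$$\|G\|_p^p\lesssim k^{-\alpha}\int_0^T|v|^{-\alpha}dt.$$
Since $k^{-\alpha/p}\le k^{-\alpha/2}\le\delta^\alpha$, we obtain
$$V_j(X;[0,T])\lesssim k_j^{-\alpha h/(1+h)}.$$
The hypothesis says that $\alpha h/(1+h)>1-h$, so Lemma 4 applies. ∎

**Theorem 2.** *Let $(\sqrt5-1)/2<h<1$ and $ABC\ne0$. Almost every $x_0$ has exactly one trajectory on $[0,\infty)$, and every regularisation (2) converges to it.*

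*Proof.* Since $h^2+h>1$, we can choose $\alpha<1$ with $h^2+\alpha h>1$. Under $\mathbb P$, the integrals in Proposition 5 have expectation $T\int|u_m|^{-\alpha}$, which is finite by Lemma 2. Section 3 concludes the proof. ∎

### 5.3 Down to the exponent one half

Proposition 5 adds the contributions of successive crossings in absolute value. They cancel for almost all amplitudes, and this lowers the threshold.

**Theorem 3.** *Let $1/2<h<1$. For Lebesgue almost every $(A,B,C)$, the conclusion of Theorem 2 holds.*

The amplitudes will play the role of the velocity variable in kinetic averaging lemmas [18]. Averaging requires a flow that depends regularly on them, and that regularity in turn requires averaging. We obtain both by induction on scales.

**Setting.** Choose successively $\rho$, $p\in(1,2)$, $\beta>1$ and $\varepsilon>0$ such that
$$1-h<\rho<1-\frac1p,\qquad\beta^2<h+\rho,\qquad\varepsilon<1-\frac1\beta,\qquad2\varepsilon\le1-\frac1p-\rho.$$
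This is possible because $h>1/2$. Put $\gamma=1-(1-h)/\rho$, so that $0<\gamma<h$. Splitting the sum at $k_j=t^{-1/\rho}$ gives
$$\sum_jk_j^{1-h}\min\{t,2k_j^{-\rho}\}\lesssim t^\gamma,\qquad0<t\le1.\tag{6}$$

For $\sigma>0$ let
$$D_\sigma=\{x:\ |\nabla_{\mathbf a}u_m(x)|\ge\sigma\text{ for }m=1,2,3\}.$$
This set does not depend on $\mathbf a$. Fix $\sigma$ and $R$, and put $\Omega=D_\sigma\times\{|\mathbf a|\le R\}$.

Let $N_0$ be a large integer, and set
$$N_i=\beta^iN_0,\qquad T_0=k_{N_1}^{-\rho},\qquad J_0=[0,T_0].$$
Constants may depend on the exponents, $\sigma$ and $R$, but not on $N_0$. For $N\ge N_0$, let $\mathcal G_N\subset\Omega$ be the set where
$$V_l(X^N;J_0)\le2k_l^{-\rho}\quad\text{for all }l\le N.$$

**Proposition 6.** *If $N_0$ is large, $N\ge N_0$ and $j\ge\beta N$, then every interval $J\subset J_0$ satisfies*
$$\int_{\mathcal G_N}\Big|\int_Je^{ik_j\nu\cdot X^N(t)}dt\Big|^2dx\,d\mathbf a\lesssim|J|\,k_j^{-1+2\varepsilon}.$$

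*Proof.* Write $k=k_j$, and let $I(J)$ be the inner integral. Put
$$\Lambda=k^{1-\varepsilon},\qquad L=\lceil k^{\varepsilon\gamma/3}\rceil.$$
Then $k_N/\Lambda\le k^{1/\beta-1+\varepsilon}$ is small. By subdivision and Cauchy–Schwarz, it suffices to prove the bound $O(|J|/\Lambda)$ when $|J|\le k^{-\varepsilon}$.

*Step 1: reduction to a recursion.* Let $\mathcal H(T,q)$ be the set of $(x,\mathbf a)$ with
$$x\in D_{2^{-q}\sigma},\qquad|\mathbf a|\le R+q,\qquad\mathcal N_N(X^N;[0,T])\le2^qL^{-2},$$
and define
$$\mathcal E(T,q)=\frac1T\int_{\mathcal H(T,q)}|I([0,T])|^2dx\,d\mathbf a.$$
Only integers $1\le q\le3/(\varepsilon\gamma)+2$ will occur.

By (6), on $\mathcal G_N$ we have $\mathcal N_N(X^N;J)\lesssim L^{-3}$. Since $T_0$ is small, flowing to the left endpoint of $J$ maps $\mathcal G_N$ into $\mathcal H(|J|,1)$. The flow is autonomous and preserves volume, so the integral to be bounded is at most $|J|\,\mathcal E(|J|,1)$.

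We will show that
$$\mathcal E(T,q)\le3\,\mathcal E(T/L,q+1)+O(1/k),\qquad\Lambda^{-1}\le T\le k^{-\varepsilon}.\tag{7}$$
After at most $\lceil3/(\varepsilon\gamma)\rceil$ steps the time is below $1/\Lambda$. The trivial bound $\mathcal E(T,q)\lesssim T$ then finishes the proof.

*Step 2: complex amplitudes.* Let $r=1/(\Lambda T)\le1$. Take $(x,\mathbf a_*)\in\mathcal H(T,q)$ and $X=X^N(\cdot\,;x,\mathbf a_*)$. For $\mathbf b\in\mathbb C^3$ with $|\mathbf b|\le2r$, the difference $\theta=X^N(\cdot\,;x,\mathbf a_*+\mathbf b)-X$ solves
$$\theta(t)=\int_0^tu^N_{\mathbf b}(X)\,ds+\int_0^t\big[u^N_{\mathbf a_*+\mathbf b}(X+\theta)-u^N_{\mathbf a_*+\mathbf b}(X)\big]ds.$$
The first integral has total variation $O(1/\Lambda)$ and equals $t\,u^N_{\mathbf b}(x)+O(T^h/\Lambda)$. As long as $k_N|\theta|\le1$, the second has $p$-variation $O(L^{-2}\|\theta\|_p)$ by (4). Hence $\|\theta\|_p\lesssim1/\Lambda\ll1/k_N$.

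By continuity, the solution exists and obeys this bound on all of $[0,T]$. It is holomorphic in $\mathbf b$ because $u^N$ is entire. Since $T^h\lesssim L^{-2}$,
$$\theta(t)=t\,u^N_{\mathbf b}(x)+O(L^{-2}\Lambda^{-1}).\tag{8}$$
For real $\mathbf b$, (3) also gives
$$\mathcal N_N(X+\theta;[0,T])\le2\,\mathcal N_N(X;[0,T]).\tag{9}$$

*Step 3: near orthogonality.* Fix $x$. Choose a smooth function $0\le\chi(\mathbf a)\le1$ which equals $1$ on the $x$-section of $\mathcal H(T,q)$, is supported within distance $r$ of that section, and satisfies $|\nabla^l\chi|\lesssim r^{-l}$ for each $l$.

For $s,t\in[0,T]$ with $|t-s|\ge T/L$, put $\varphi(\mathbf a)=\nu\cdot(X^N(t)-X^N(s))$. By (8) and Cauchy's estimates, on the support of $\chi$,
$$\nabla\varphi=(t-s)g+O(TL^{-2}),\qquad|\nabla^l\varphi|\lesssim TL^{-2}r^{1-l}\quad(l\ge2).$$
Here $g=\nabla_{\mathbf a}(\nu\cdot u^N)(x)$, and $|g|\ge2^{-q}\sigma-O(k_N^{-h})\gtrsim1$.

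In the variable $\mathbf a/r$, the function $\varphi/(r|t-s|)$ therefore has gradient comparable to $1$ and bounded higher derivatives. Its coefficient in the phase $k\varphi$ is
$$kr|t-s|\ge k^\varepsilon/L\ge k^{\varepsilon/2}.$$
Integrating by parts $\lceil2/\varepsilon\rceil$ times gives $\int\chi e^{ik\varphi}d\mathbf a=O(1/k)$.

Divide $[0,T]$ into $L$ equal intervals $J_1,\dots,J_L$ and expand the square. The last estimate handles distinct intervals that are not adjacent. Therefore
$$\int\chi\,|I([0,T])|^2d\mathbf a\le3\sum_{l=1}^L\int\chi\,|I(J_l)|^2d\mathbf a+O(T^2/k).$$
For $\mathbf a$ in the support of $\chi$, (9) and the smallness of $T$ show that $(X^N(\min J_l),\mathbf a)\in\mathcal H(T/L,q+1)$. Integrating in $x$ and using preservation of volume gives (7). ∎

**Proposition 7.** *The pairs in $\Omega$ with more than one trajectory on $J_0$ have measure $o(T_0)$ as $N_0\to\infty$.*

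*Proof.* We first convert Proposition 6 into a bound on $V_j$. Let $\mathcal D_l$ be the partition of $J_0$ into $2^l$ equal intervals. Up to endpoints, every subinterval of $J_0$ is a disjoint union of at most two intervals from each $\mathcal D_l$. Minkowski's inequality gives
$$\|I_{j,\nu}[X^N]\|_{p,J_0}\le2\sum_{l\ge0}\Big(\sum_{J\in\mathcal D_l}|I(J)|^p\Big)^{1/p}.$$
For $l>j$ use $|I(J)|\le|J|$. For $l\le j$, bound the summand by $2^{l(1/p-1/2)}(\sum_J|I(J)|^2)^{1/2}$ and apply Proposition 6. For $j\ge\beta N$ this yields
$$\|V_j(X^N;J_0)\|_{L^2(\mathcal G_N)}\lesssim T_0^{1/2}k_j^{1/p-1+\varepsilon}\le T_0^{1/2}k_j^{-\rho-\varepsilon}.$$

Remove from $\Omega$ all the sets
$$\mathcal G_{N_i}\cap\{V_j(X^{N_i};J_0)>k_j^{-\rho}\},\qquad i\ge0,\quad N_{i+1}<j\le N_{i+2}.$$
By Chebyshev's inequality, their total measure is $\lesssim T_0k_{N_1}^{-2\varepsilon}=o(T_0)$.

At each remaining point we prove by induction that
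$$V_j(X^{N_i};J_0)\le M_ik_j^{-\rho}\quad(j\le N_{i+1}),\qquad1\le M_i\le2.\tag{10}$$
For $i=0$ we can take $M_0=1$, since $V_j\le T_0=k_{N_1}^{-\rho}$.

Assume (10). The point lies in $\mathcal G_{N_i}$ and was not removed, so the bound extends to $j\le N_{i+2}$. With $X=X^{N_i}$, the difference $\theta=X^{N_{i+1}}-X$ satisfies
$$\theta=\int\big[u^{N_{i+1}}(X+\theta)-u^{N_{i+1}}(X)\big]ds+\int(u^{N_{i+1}}-u^{N_i})(X)\,ds.$$
By (1), (4), (6) and (10),
$$\|\theta\|_p\lesssim T_0^\gamma\|\theta\|_p+k_{N_i}^{-h-\rho}.$$
Thus $\|\theta\|_p\lesssim k_{N_i}^{-h-\rho}$. Now (3) gives the bound in (10) at stage $i+1$, with
$$M_{i+1}=M_i\big(1+c_1k_{N_i}^{\beta^2-h-\rho}\big)$$
for a constant $c_1$. Since $\beta^2<h+\rho$, the product of all these factors is at most $2$ when $N_0$ is large. This closes the induction.

The curves $X^{N_i}$ converge uniformly to a trajectory $X$. Lower semicontinuity of the $p$-variation gives $V_j(X;J_0)\le2k_j^{-\rho}$ for every $j$. As $\rho>1-h$, Lemma 4 gives uniqueness on $J_0$. ∎

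*Proof of Theorem 3.* Let $\mathcal B_{\mathbf a}(T_0)$ be the set of points of $D_\sigma$ with more than one trajectory on $J_0$. Proposition 7 and Fatou's lemma give, for almost every $\mathbf a\in\mathbb R^3$ and every rational $\sigma>0$,
$$\liminf_{N_0\to\infty}|\mathcal B_{\mathbf a}(T_0)|/T_0=0.$$
Fix such an $\mathbf a$ and a time $T$.

Suppose a trajectory stays in $D_\sigma$ and avoids $\mathcal B_{\mathbf a}(T_0)$ at all multiples of $T_0$ in $[0,T]$. Then it is the only trajectory from its initial point on $[0,T]$. The second condition fails with $\mathbb P$-probability at most $(1+T/T_0)|\mathcal B_{\mathbf a}(T_0)|$, whose lower limit is zero. The probability of non-uniqueness is therefore at most that of leaving $D_\sigma$.

We bound the latter by an avoidance argument of the kind introduced in [19]. Outside $D_\sigma$, we have $|K(x_m)|<\sigma$ and $|S(x_{m'})|<\sigma$ for some $m\ne m'$. Lemma 2 thus gives $|\mathbb T^3\setminus D_\sigma|\lesssim\sigma^{2\alpha}$. By Hölder continuity, a trajectory which visits $\mathbb T^3\setminus D_\sigma$ spends a time $\gtrsim\sigma^{1/h}$ outside $D_{2\sigma}$. Markov's inequality yields
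$$\mathbb P\big(X([0,T])\not\subset D_\sigma\big)\lesssim T\sigma^{2\alpha-1/h}.$$
Choose $\alpha\in(1/(2h),1)$ and let $\sigma\to0$. ∎

## 6. Discussion

### 6.1 Conclusions

The expectation of [5] fails on a whole interval of exponents, and for almost every initial position. The waiting time for stochasticity is positive almost everywhere for every $h$, and it is infinite under the hypotheses of Theorem 2 or 3.

For $h\le1/2$ we do not determine what happens after the first resonance. The numerical observation at $h=1/3$ is therefore neither proved nor contradicted. Theorem 1 does show that trajectories can branch only on the closed null set $\mathcal R$. Before it is reached, separations are bounded by a multiple of their initial size, which excludes a Richardson regime. We do not prove that $1/2$ is the exact threshold, nor that the exceptional amplitudes in Theorem 3 can be removed.

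### 6.2 Influence of regularisation

The deterministic limits above hold for every noise scaling. They also exclude anomalous dissipation of a passive scalar. Let
$$\partial_t\vartheta^N+u^N\cdot\nabla\vartheta^N=\kappa_N\Delta\vartheta^N,\qquad\vartheta^N(0)=\vartheta_0.$$
The fluctuation–dissipation relation [20] reads
$$2\kappa_N\int_0^T\|\nabla\vartheta^N\|_{L^2}^2dt=\int_{\mathbb T^3}\operatorname{Var}\vartheta_0(Z^N(T))\,dx_0,$$
where $Z^N$ solves (2) with amplitudes $-\mathbf a$ and $\eta_N=0$. When Theorem 2 or 3 applies to $-\mathbf a$, the right side tends to zero for continuous $\vartheta_0$, by dominated convergence. The energy inequality and density extend this to every $\vartheta_0\in L^2$.

### 6.3 Influence of chaos

Theorem 2 includes the amplitudes $(1.732,1.314,1)$, chosen in [5] because the underlying ABC flow appears chaotic. Repeating that flow at every scale produces a nowhere differentiable field, but does not suffice to produce spontaneous stochasticity. Whether chaos matters for $h\le1/2$ remains open.

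## Appendix A. Proof of Lemma 2

We use the following part of the Main Theorem of [11].

> Let $b>1$ and $1/b<\lambda<1$, and let $\phi$ be real analytic with period one. If $\sum_{l\ge0}\lambda^l\phi(b^ls)$ is not real analytic, its graph over any bounded interval of positive length has Assouad dimension $2+\log_b\lambda$.

We also need the classical fact that $F\in\{K,S\}$ has oscillation comparable to $r^h$ on every interval of length $r\le1$. For the lower bound, take a Schwartz function $\psi$ whose Fourier transform is supported in $(1/2,2)$ and equals $1$ at $1$. Then
$$\Big|\int[F(s+t/k_j)-F(s)]\psi(t)\,dt\Big|=\tfrac12k_j^{-h}.$$
By Hölder continuity, the range $|t|>t_0$ contributes at most half of this when $t_0$ is a large constant. The lower bound follows.

In particular $F$ is not analytic, and its graph has Assouad dimension $2-h$. For each $\varepsilon>0$, the part of the graph in a square of side $O(R)$ thus meets $\lesssim(R/r)^{2-h+\varepsilon}$ squares of a grid of side $r<R$.

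Fix $y$. Let $M(r)$ count the grid intervals of length $r$ that contain a point of $[0,2\pi]$ where $|F-y|\le r^h$. Put $R=r^h$. Each counted interval meets an interval counted by $M(R)$. Above it, the graph stays within $O(R)$ of height $y$ and meets $\gtrsim R/r$ grid squares. Therefore
$$M(r)\lesssim(R/r)^{1-h+\varepsilon}M(R).$$
For small $r$, the constant can be absorbed by replacing $\varepsilon$ with $2\varepsilon$. Iteration then gives $M(r)\lesssim r^{-(1-h+2\varepsilon)}$, uniformly in $y$. Hence
$$|\{|F-y|\le r^h\}|\lesssim r^{h-2\varepsilon},$$
which is the first assertion. By Fubini's theorem, $|\{|u_m|\le\delta\}|\lesssim\delta^{\alpha'}$ for every $\alpha'<1$. Taking $\alpha'>\alpha$ gives the second. ∎

## Appendix B. An elementary level-set bound

We prove without [11] that $\int|u_m|^{-\alpha}<\infty$ for $\alpha<1/3$. By Proposition 5, this gives Theorem 2 for $h>(\sqrt{37}-1)/6$, and in particular for $h\ge0.85$. The argument is an $L^2$ estimate in the spirit of Tsujii [21].

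For $F\in\{K,S\}$, let $Q(\delta)=\sum_w|F^{-1}(w)|^2$, where $w$ ranges over grid intervals of length $\delta$. For any fixed $c>0$, this is comparable to the measure of $\{(s,s'):|F(s)-F(s')|\le c\delta\}$. By Cauchy–Schwarz,
$$|\{|u_m|\le\delta\}|\lesssim\big(Q_K(\delta)Q_S(\delta)\big)^{1/2}.$$

Let $\mathcal T_l\subset\mathbb T$ be the subgroup of order $2^l$, and put $\Delta_tF=F(\cdot+t)-F$. Jensen's inequality over its cosets gives
$$Q(\delta)\le2^{-l}\sum_{t\in\mathcal T_l}|\{|\Delta_tF|\le\delta\}|.$$
Choose $l$ with $2^{-l-1}<\delta^{1/3}\le2^{-l}$.

For $t\in\mathcal T_{j+1}\setminus\mathcal T_j$ with $1\le j<l$, all modes above $j$ cancel in $\Delta_tF$. In the variable $y=k_js$,
$$g(y):=\tfrac12k_j^h\Delta_tF=\sin(y+\phi_0)+\sum_{i=1}^{j-1}c_i\sin(2^{-i}y+\phi_i),$$
where $|c_1|=2^{h-1/2}$ and $|c_i|\le2^{hi}$. Thus
$$|(g'',g''')|\ge1-\frac{\sqrt2}4-\frac12>\frac18,$$
and the first four derivatives of $g$ are uniformly bounded.

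On each interval of a small fixed length, either $|g''|$ or $|g'''|$ is therefore bounded below. The standard sublevel estimate shows that $\{|g|\le\eta\}$ occupies a fraction $O(\eta^{1/3})$ of that interval, for $\eta\le1$. If this set meets the interval, then $|g|\lesssim1$ throughout it. Hence, for a constant $c$,
$$|\{|\Delta_tF|\le\delta\}|\lesssim(\delta k_j^h)^{1/3}\,|\{|\Delta_tF|\le ck_j^{-h}\}|.$$
By Hölder continuity, the average of the last measure over $t\in\mathcal T_{j+1}$ is $O(Q(k_j^{-h}))$. It follows that
$$Q(\delta)\lesssim2^{-l}+\sum_{1\le j<l}2^{j-l}(\delta k_j^h)^{1/3}Q(k_j^{-h}).$$
So $q(\delta)=\delta^{-1/3}Q(\delta)$ satisfies
$$q(\delta)\lesssim1+\sup_{\delta^{1/3}\le\delta'\le1}q(\delta').$$
Iterating $O(\log\log(1/\delta))$ times bounds $q(\delta)$ by a power of $\log(1/\delta)$, which proves the claim. ∎
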